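\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Harmonic radius and codimension 4]{Short proofs of the harmonic radius bound and the codimension 4 theorem under bounded Bakry-\'Emery Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For manifolds on which the Bakry-\'Emery Ricci tensor and the gradient of the potential are bounded, Q.~S.~Zhang and M.~Zhu proved a lower bound for the $W^{1,q}$ harmonic radius and showed that noncollapsed limits are regular outside a set of codimension 4. We give short proofs of both theorems. For the first we use coordinates that are harmonic for the drifted Laplacian, which also yields $C^{1,\alpha}$ bounds. For the second we prove a Transformation Theorem by iterating two scalar inequalities, in the manner of the Evans-Krylov estimate. The Cheeger-Naber theorem is not used, and is reproved as the case of a constant potential.
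\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives simpler proofs of the two main theorems of Zhang and Zhu \cite{ZZ1}. They concern complete connected Riemannian manifolds $(M^n,g)$ with a smooth function $L$ such that
\begin{equation}\label{basic}
|\Ric_L|\le n-1,\qquad |\nabla L|\le 1,\qquad\text{where }\Ric_L=\Ric+\nabla^2L .
\end{equation}

For constant $L$, the theorems are Anderson's bound on the harmonic radius \cite{And} and the codimension 4 theorem of Cheeger and Naber \cite{ChNa}. The latter builds on the theory of lower Ricci bounds due to Cheeger and Colding \cite{Co,ChCo1,ChCo2}, which was carried over to the Bakry-\'Emery tensor in \cite{WW,WZ,ZZ2}. Its hardest part is the Transformation Theorem. That step was shortened by Bamler \cite{Bam} and again in \cite{ZZ1}, and these are the simplest proofs we know of. They still argue by contradiction and blow-up, within an induction on the number of components of a harmonic map, and they need estimates for all the partial wedge products of its differential. The later transformation theorems of \cite{CJN,HH,CMT} assume geometric information at the intermediate scales, which is what one is trying to obtain here.

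We recall the radius used in \cite{ZZ1}. Write $\omega_n$ for the volume of the unit ball of $\R^n$.

\begin{definition}
The $W^{1,q}$ harmonic radius $r_h(x)$ is the supremum of all $r$ for which $B_r(x)$ carries a chart, centered at $x$ and with harmonic components, in which
\begin{equation}\label{w1q}
\|g_{ab}-\delta_{ab}\|_{C^0(B_r(x))}+r^{1-n/q}\|\partial g_{ab}\|_{L^q(B_r(x))}\le \tfrac1{10}.
\end{equation}
\end{definition}

The first theorem is the following.

\begin{theorem}\label{thm:radius}
Let $n<q<\infty$. There are $\delta=\delta(n)>0$ and $\theta=\theta(n,q)>0$ such that, under \eqref{basic}:

(a) if $\vol(B_\delta(p))\ge(1-\delta)\omega_n\delta^n$, then $r_h\ge\theta\delta^2$ on $B_{\delta^2}(p)$;

(b) if $\inj\ge i_0>0$ on $B_{10}(p)$, then $r_h\ge\theta\min(i_0,1)$ on $B_1(p)$.
\end{theorem}

\begin{remark}
Since $d(x,\partial B_r(p))\le 2r$ for $x\in B_r(p)$, this contains \cite[Theorem 1.2]{ZZ1}. The dependence on $i_0$ in (b), not displayed there, is necessary, as flat tori show. Our proof bounds the $C^{1,\alpha}$ harmonic radius as well, for every $\alpha<1$. So the loss of one derivative anticipated in \cite{ZZ1} does not occur.
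\end{remark}

The singular set $\mathcal S$ of a limit space consists of the points at which some tangent cone is not $\R^n$. The second theorem bounds its Hausdorff dimension.

\begin{theorem}\label{thm:codim}
Let $(M_j^n,g_j,L_j)$ satisfy \eqref{basic} and $\vol(B_{10}(x))\ge\rho>0$ for all $x\in M_j$. If $(M_j,p_j)$ converges to $(X,p)$ in the pointed Gromov-Hausdorff sense, then the singular set of $X$ satisfies $\dim\mathcal S\le n-4$. For $n\le 3$ it is empty.
\end{theorem}

The paper is arranged as follows. Section 2 proves Theorem \ref{thm:radius}. In ordinary harmonic coordinates the equation for the metric contains $\nabla^2L$, and \cite{ZZ1} handles this term by Green's function estimates and a Whitney covering. In coordinates that are harmonic for $\Delta_L=\Delta-\nabla_{\nabla L}$ the term is absent, and Anderson's argument applies directly. Absorbing such a term into the gauge is a familiar device, going back to DeTurck \cite{DeT}.

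Section 3 contains the main new argument. Let $G$ be the Gram matrix of a $\Delta_L$-harmonic map to $\R^{n-2}$. On each ball we compare two numbers: the least value $D$ of $\sqrt{\det Q}$ over constant matrices $Q\ge G$, and a mean value $\mu$ of $\sqrt{\det G}$. When the ball shrinks, the Harnack inequality moves $D$ a definite fraction of the way down to $\mu$, while $\mu$ can hardly decrease. So $D$ and $\mu$ stay close at all scales, and this is the Transformation Theorem. The iteration is modelled on the Evans-Krylov estimate \cite{Ev,Kr}. The subharmonicity of $G$ is also used in \cite{CCM}.

Section 4 proves Theorem \ref{thm:codim}. Its plan is that of Cheeger and Naber. The Kato estimate for the Jacobian, the selection of a level set by a covering argument, the blow-up at the smallest harmonic radius on that level set, and the cobordism argument in codimension 3 all come from \cite{ChNa}. We prove what we need, and quote no result of \cite{ChNa}, \cite{Bam} or \cite{ZZ1}. Besides classical elliptic theory and Cheeger-Gromov compactness, we quote only facts that hold under a \emph{lower} curvature bound. They are stated where they are used.

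\section{Bounds on harmonic radius and $\e$-regularity}

A map $u=(u^1,\dots,u^k)$ is \emph{$L$-harmonic} if $\Delta_Lu^a=0$ for all $a$. Its Gram matrix is $G=(\langle\nabla u^a,\nabla u^b\rangle)$. Let $\Delta_L=\tr\nabla^2-\nabla_{\nabla L}$ act on forms too. The Bochner formulas for an $L$-harmonic map are
\begin{equation}\label{bochner}
\Delta_L du^a=\Ric_L(\nabla u^a,\cdot),\qquad
\tfrac12\Delta_LG^{ab}=\langle\nabla^2u^a,\nabla^2u^b\rangle+\Ric_L(\nabla u^a,\nabla u^b).
\end{equation}
Under \eqref{basic}, the comparison theorems of \cite{WW} give Gromov-Hausdorff precompactness and
\begin{equation}\label{BG}
R^{-n}\vol(B_R(x))\le e^{C(n)R}\,r^{-n}\vol(B_r(x)),\qquad 0<r\le R\le 10.
\end{equation}
Condition \eqref{basic} is preserved when the metric is scaled up. We call a sequence $(M_j,g_j,L_j,p_j)$ \emph{null} if $\sup_{M_j}(|\Ric_{L_j}|+|\nabla L_j|)\to0$. Blow-ups of manifolds satisfying \eqref{basic} are null.

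\begin{definition}
Let $r_L(x)$ be the supremum of all $r$ for which there is an $L$-harmonic embedding $u:B_r(x)\to\R^n$ with $|G-I|+r|\nabla G|\le 1/10$ on $B_r(x)$.
\end{definition}

The function $r_L$ scales like a length. Restricting charts shows that it is $1$-Lipschitz or identically infinite. By completeness, $u(B_r(x))$ contains the Euclidean ball of radius $0.9\,r$ about $u(x)$. In such a chart $G^{ab}=g^{ab}$ and $\Delta_L=g^{cd}\partial_c\partial_d$. Thus \eqref{bochner} reads
\begin{equation}\label{metric}
g^{cd}\partial_c\partial_d\,g^{ab}=2g^{ce}g^{df}\Gamma^a_{cd}\Gamma^b_{ef}+2(\Ric_L)^{ab}.
\end{equation}
The right side is bounded. By \cite[Theorem 9.11]{GT}, the metric has scale invariant interior bounds in $W^{2,s}$ for all $s<\infty$, hence in $C^{1,\alpha}$ for all $\alpha<1$.

\begin{lemma}\label{lem:flat}
If a null sequence converges to $\R^n$ in the pointed $C^1$ topology, then $r_L(p_j)\to\infty$.
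\end{lemma}

\begin{proof}
Fix $R$ and $s>2n$, and pull the metrics back to the Euclidean ball $B_{3R}$. The coefficients of $\Delta_{L_j}$ converge uniformly to those of the Euclidean Laplacian. Let $u_j$ be the $L_j$-harmonic map equal to the identity on $\partial B_{3R}$. By the $W^{2,s}$ estimate, $u_j\to\mathrm{id}$ in $W^{2,s}\subset C^1$. So $u_j$ is an embedding for large $j$, $G_j\to I$ uniformly, and $\nabla^2u_j\to0$ in $L^s$. By \eqref{bochner}, $\Delta_{L_j}G_j\to0$ in $L^{s/2}$. Hence $G_j\to I$ in $W^{2,s/2}(B_{2R})\subset C^1$, and $r_L(p_j)\ge R$ for large $j$.
\end{proof}

Applied to blow-ups of a single manifold, the lemma shows that $r_L>0$.

\begin{lemma}\label{lem:compact}
Let a null sequence converge to $(X,p)$. Along a subsequence, $r_L$ converges to a continuous function $r_\infty:X\to[0,\infty]$. The set $U=\{r_\infty>0\}$ is a smooth Ricci flat $n$-manifold. On $U$ the convergence is $C^1$: near each compact subset there are smooth embeddings $\Psi_j$ into $M_j$, asymptotic to the Gromov-Hausdorff approximations, with $\Psi_j^*g_j\to g$ in $C^1$. If $L_j$-harmonic functions converge locally uniformly, they converge in $C^1$ on $U$ to a harmonic function.
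\end{lemma}

\begin{proof}
The first claim is the Arzel\`a-Ascoli theorem. Near each point of $U$ we have charts of uniform size with uniform $C^{1,\alpha}$ bounds on the metric. The local Cheeger-Gromov theorem \cite{And,Pe} therefore gives the manifold structure and the maps $\Psi_j$. In a limit chart, $g$ solves \eqref{metric} without the last term, so it is smooth by Schauder theory. The limit coordinates are harmonic because $\nabla L_j\to0$. Comparing the limit equation with the unweighted Bochner formula gives $\Ric=0$. The last claim follows from interior $W^{2,s}$ estimates.
\end{proof}

\begin{proposition}\label{prop:anderson}
There are $\eta_0,\theta_0>0$, depending only on $n$, with the following property. Assume \eqref{basic}, let $R\le1$, and suppose that either

(i) $\vol(B_r(y))\ge(1-\eta_0)\omega_nr^n$ for all $y\in B_R(x)$ and $r\le R$, or

(ii) $\inj\ge R$ on $B_R(x)$.

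\noindent Then $r_L(x)\ge\theta_0R$.
\end{proposition}

\begin{proof}
We follow \cite{And}. Scale so that $R=1$, and suppose there are counterexamples with $\eta_0\to0$ and $r_L(x_j)\to0$. Let $y_j$ minimize $r_L(y)/(1-d(x_j,y))$ on $B_1(x_j)$. Put $\lambda_j=r_L(y_j)$ and $d_j=1-d(x_j,y_j)$. Then $\lambda_j/d_j\to0$, and $r_L\ge\lambda_j/2$ on $B_{d_j/2}(y_j)$. By Lemma \ref{lem:compact}, a subsequence of $(M_j,\lambda_j^{-2}g_j,y_j)$ converges in $C^1$ to a complete Ricci flat manifold $X$.

In case (i), balls in $X$ have at least Euclidean volume, so $X=\R^n$ by Bishop-Gromov rigidity. In case (ii), the Christoffel symbols converge locally uniformly, so each geodesic segment of $X$ is a limit of minimizing geodesics. Every geodesic is then a line, and $X=\R^n$ by the Cheeger-Gromoll theorem. Both conclusions contradict Lemma \ref{lem:flat}, since $r_L(y_j)=1$ after rescaling.
\end{proof}

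\begin{proof}[Proof of Theorem \ref{thm:radius}]
In case (a), each $y\in B_{2\delta^2}(p)$ satisfies $B_{\delta+2\delta^2}(y)\supset B_\delta(p)$. By \eqref{BG}, $\vol(B_r(y))\ge(1-C\delta)\omega_nr^n$ for $r\le\delta^2$. For small $\delta=\delta(n)$, Proposition \ref{prop:anderson} gives
\begin{equation}\label{rL}
r_L\ge\theta_0\delta^2\quad\text{on }B_{\delta^2}(p).
\end{equation}
In case (b) it gives $r_L\ge\theta_0\min(i_0,1)$ on $B_1(p)$.

It remains to pass to ordinary harmonic coordinates. Let $r<\min(r_L(x),1)$ and fix $\alpha\in(0,1)$. Make an affine change of the $L$-harmonic chart so that $x$ is the origin and $g_{ab}(x)=\delta_{ab}$. Then dilate by $(\lambda r)^{-1}$, with $\lambda$ small. By the $C^{1,\alpha}$ bound, the metric on the Euclidean ball $B_3$ is now within $C\lambda$ of $\delta_{ab}$ in $C^{1,\alpha}$. Solve $\Delta y=0$ in $B_3$ with $y=\mathrm{id}$ on $\partial B_3$. Schauder estimates give $\|y-\mathrm{id}\|_{C^{2,\alpha}}\le C\lambda$. So $y-y(0)$ is a harmonic chart in which $\|g_{ab}-\delta_{ab}\|_{C^{1,\alpha}}\le C\lambda$. For small $\lambda=\lambda(n,q)$ this implies \eqref{w1q} on the unit geodesic ball, and so $r_h(x)\ge\lambda r$.
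\end{proof}

A null sequence is \emph{noncollapsed} if there are $\kappa>0$ and $R_j\to\infty$ with $\vol(B_r(y))\ge\kappa r^n$ for all $y\in M_j$ and $r\le R_j$. We call the limit of such a sequence a \emph{null limit}. By \eqref{BG} and a diagonal argument, the tangent cones of the space $X$ in Theorem \ref{thm:codim} are null limits. So are the tangent cones of any null limit.

We quote Colding's volume convergence theorem \cite{Co} in its weighted form (\cite[Theorem 4.10]{WZ}, \cite{ZZ2}): \emph{if a noncollapsed null sequence converges to $\R^n$, then $\vol(B_1(p_j))\to\omega_n$.}

\begin{theorem}[$\e$-regularity]\label{thm:eps}
In the setting of Theorem \ref{thm:codim}, let $x_j\to x\in X$. If one tangent cone at $x$ is $\R^n$, then $\liminf r_L(x_j)>0$. If $\limsup r_L(x_j)>0$, then every tangent cone at $x$ is $\R^n$.
\end{theorem}

\begin{proof}
Suppose one tangent cone is $\R^n$. Then there is $r\le\delta$ with $\vol(B_r(x_j))\ge(1-\delta)\omega_nr^n$ for all large $j$, since otherwise a diagonal sequence would violate volume convergence. Rescale $r$ to $\delta$ and apply \eqref{rL}. The second claim holds because the $C^1$ bound in the charts makes all small balls about $x_j$ almost Euclidean, uniformly in $j$.
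\end{proof}

In particular, for a null limit, the set $U$ of Lemma \ref{lem:compact} is exactly the regular set.

\section{The Transformation Theorem}

In this section $k=n-2\ge1$, and we assume that
\begin{equation}\label{setting}
|\Ric_L|\le\eta\le1,\quad|\nabla L|\le1,\quad\operatorname{diam}M>10,\quad \vol(B_r(y))\ge\kappa r^n\quad(y\in M,\ r\le1).
\end{equation}
Constants $c,C,\gamma$ depend only on $n$ and $\kappa$. From now on, integrals, averages and distributions refer to $dV_L=e^{-L}dV$.

We need a few standard estimates on a ball $B_r=B_r(y)$ with $r\le1$. If $\Omega\subset B_r$ is a smooth domain and $\Delta_L\tau=-1$ in $\Omega$ with zero boundary values, then
\begin{equation}\label{torsion}
0\le\tau\le Cr^2 .
\end{equation}
Indeed, if $d(z,y)=2r$ and $N=N(n)$ is large, then Laplacian comparison \cite{WW} gives $\Delta_Ld(z,\cdot)^{-N}\ge cr^{-N-2}$ on $B_r$, and the maximum principle applies.

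Next, $\Ric_L-dL\otimes dL\ge-2g$, so $dV_L$ is doubling and satisfies the Poincar\'e inequality on balls of bounded radius. Moser's estimates therefore hold \cite{SC,BB}. For a function $f\ge0$ on $B_r$, a constant $a\ge0$ and some $\gamma\in(0,1]$, they read
\begin{align}
\Delta_Lf\ge-a\quad&\Longrightarrow\quad\sup_{B_{r/2}}f\le C\Big(\fint_{B_r}f+ar^2\Big),\label{MV}\\
\Delta_Lf\le a\quad&\Longrightarrow\quad\Big(\fint_{B_{r/2}}f^\gamma\Big)^{1/\gamma}\le C\Big(\inf_{B_{r/2}}f+ar^2\Big),\label{WH}\\
\Delta_Lf=0\quad&\Longrightarrow\quad\inf_{B_{r/2}}f\ge c\,f(y).\label{H}
\end{align}

For an $L$-harmonic map $u$ to $\R^k$ put $J=\sqrt{\det G}=|du^1\wedge\dots\wedge du^k|$. This function is locally Lipschitz. We write $|E|$ for the Lebesgue outer measure of $E\subset\R^k$. Inequalities between symmetric matrices are inequalities between quadratic forms.

\begin{theorem}[Transformation Theorem]\label{thm:transf}
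For each $\e>0$ there is $\eta=\eta(n,\kappa,\e)>0$ with the following property. Assume \eqref{setting} and $|L(x)|\le1$. Let $u:B_1(x)\to\R^k$ be $L$-harmonic, and let $\nu\ge0$ be a Radon measure with $\Delta_LJ\le\nu$. Suppose that

(i) $G\le(1+\eta)I$ on $B_1(x)$ and $\sup_{B_{1/25}(x)}J\ge1-\eta$;

(ii) $\nu(B_r(x))\le\eta\,|u(B_{5r}(x))|$ for all $r\le1/5$.

\noindent Then for each $r\le1/25$ there is $A\in GL(k)$ such that the Gram matrix $G'$ of $Au$ satisfies
\begin{equation}\label{concl}
G'\le I\ \text{ on }B_r(x),\qquad\fint_{B_r(x)}\tr(I-G')\le\e .
\end{equation}
\end{theorem}

\begin{proof}
Let $r_i=5^{-i}$ and $B^i=B_{r_i}(x)$. For $i\ge1$ choose a smooth domain with $B_{r_i/2}(x)\subset\Omega_i\Subset B^i$. Let $H_if$ be the $L$-harmonic function on $\Omega_i$ that equals $f$ on $\partial\Omega_i$. Define
\[
D_i=\inf\big\{\sqrt{\det Q}:\ Q\text{ constant and positive definite},\ G\le Q\text{ on }B^i\big\},\qquad \mu_i=(H_iJ)(x).
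\]
The numbers $D_i$ are nonincreasing, and $0\le\mu_i\le\sup_{B^i}J\le D_i$.

If $Q$ is admissible for $D_i$, then $Q^{-1/2}u$ has Gram matrix $G'=Q^{-1/2}GQ^{-1/2}\le I$ on $B^i$. This has two consequences. First, $Q^{-1/2}u$ maps $B^i$ into a ball of radius $r_i$. Taking the infimum over $Q$, we get
\begin{equation}\label{image}
|u(B^i)|\le\omega_kr_i^kD_i .
\end{equation}
Second, \eqref{bochner} gives
\begin{equation}\label{sub}
\Delta_L\,G'(\xi,\xi)\ge-2\eta\quad\text{on }B^i,\quad\text{for every unit vector }\xi\in\R^k.
\end{equation}

\medskip\noindent\emph{Step 1: $D_i$ moves toward $\mu_i$.} We show that, for some $c_1\in(0,1)$ and all $i\ge1$,
\begin{equation}\label{step1}
D_{i+1}\le D_i-c_1(D_i-\mu_i)+C\eta D_i .
\end{equation}
Take $Q$ and $G'$ as above. Put $q=\sqrt{\det Q}$ and $P=I-(H_iG')(x)$, so that $0\le P\le I$. By \eqref{sub}, \eqref{torsion} and the maximum principle, $G'\le H_iG'+C\eta I$ on $\Omega_i$. Each function $1-H_iG'(\xi,\xi)$ is nonnegative and $L$-harmonic. So \eqref{H} gives $I-H_iG'\ge c_0P$ on $B^{i+1}$, with $c_0\in(0,1)$. Hence
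\begin{equation}\label{newQ}
G'\le(1+C\eta)I-c_0P\quad\text{on }B^{i+1}.
\end{equation}
The eigenvalues of $G'$ lie in $[0,1]$, so
\[
\tr(I-G')\ge1-\det G'\ge1-\sqrt{\det G'}=1-J/q.
\]
Applying $H_i$ and evaluating at $x$ gives $\tr P\ge1-\mu_i/q\in[0,1]$. The right side of \eqref{newQ} is constant and positive definite, so it supplies a competitor for $D_{i+1}$. Since $\det B\le e^{\tr(B-I)}$ for $B>0$,
\[
\frac{D_{i+1}}q\le\exp\Big(C\eta-\frac{c_0}2\Big(1-\frac{\mu_i}q\Big)\Big)\le1+C\eta-\frac{c_0}4\Big(1-\frac{\mu_i}q\Big).
\]
Multiply by $q$ and let $q\downarrow D_i$. This proves \eqref{step1}.

\medskip\noindent\emph{Step 2: $\mu_i$ hardly decreases.} We show that, for all $i\ge1$,
\begin{equation}\label{step2}
\mu_{i+1}\ge\mu_i-C\eta D_{i-1}.
\end{equation}
Let $\mathcal G_i$ be the Dirichlet Green's function of $\Omega_i$ with pole $x$, extended by zero. By \eqref{torsion}, $\int\mathcal G_i\le Cr_i^2$. For $y\in\partial\Omega_{i+1}$, the function $\mathcal G_i$ is $L$-harmonic on $B_{r_i/10}(y)$, so \eqref{MV} and \eqref{setting} give $\mathcal G_i(y)\le Cr_i^{2-n}$.

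The poles cancel in $\psi=\mathcal G_i-\mathcal G_{i+1}$, which is a Lipschitz function supported in $B^i$. The maximum principle, applied in $\Omega_{i+1}$ and in $\Omega_i\setminus\overline{\Omega}_{i+1}$, gives $0\le\psi\le Cr_i^{2-n}$. Moreover $\Delta_L\psi$ is the harmonic measure of $\Omega_i$ at $x$ minus that of $\Omega_{i+1}$. Integrating by parts, and then using (ii) and \eqref{image},
\[
\mu_i-\mu_{i+1}=\int J\,d(\Delta_L\psi)\le\int\psi\,d\nu\le Cr_i^{2-n}\,\eta\,|u(B^{i-1})|\le C\eta\,r_i^{2-n+k}D_{i-1}.
\]
As $k=n-2$, this is \eqref{step2}.

\medskip\noindent\emph{Step 3: iteration.} Put $E_i=D_i-\mu_i$. Steps 1 and 2 give
\begin{equation}\label{decay}
E_{i+1}\le(1-c_1)E_i+C\eta D_{i-1}.
\end{equation}
Fix $0<\sigma\le c_1/4$. We claim that if $\eta$ is small in terms of $\sigma$, then
\begin{equation}\label{claim}
E_i\le\sigma D_i\quad\text{and}\quad D_{i-1}\le2D_i\qquad\text{for all }i\ge1.
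\end{equation}
By (i), the numbers $D_0,D_1,D_2$ are within $C\eta$ of $1$. Then \eqref{step1} gives $E_1\le C\eta$, so \eqref{claim} holds for $i=1$. If it holds for $i$, then \eqref{step2} gives
\begin{equation}\label{lower}
D_{i+1}\ge\mu_{i+1}\ge(1-\sigma-C\eta)D_i\ge(1-2\sigma)D_i\ge\tfrac12D_i ,
\end{equation}
and \eqref{decay} gives
\[
E_{i+1}\le\big((1-c_1)\sigma+C\eta\big)D_i\le(1-\tfrac{c_1}2)\sigma D_i\le(1-2\sigma)\sigma D_i\le\sigma D_{i+1}.
\]
Thus \eqref{claim} and \eqref{lower} hold for all $i\ge1$. In particular $D_i>0$.

\medskip\noindent\emph{Step 4: choice of $A$.} Take $i\ge1$ with $r_{i+2}<r\le r_{i+1}$. Choose $Q$ admissible for $D_i$ with $q\le(1+\sigma)D_i$, and put $A=Q^{-1/2}$. On $B^i$ we have $G'\le I$, and $f=\tr(I-G')$ satisfies $0\le f\le k$ and $\Delta_Lf\le2k\eta$. By \eqref{lower}, there is a point of $B^{i+1}$ at which $J\ge\mu_{i+1}\ge(1-3\sigma)q$. At that point each eigenvalue of $G'$ is at least $\det G'\ge1-6\sigma$, so $f\le6k\sigma$. Now \eqref{WH}, the bound $f\le k$ and doubling give
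\[
\fint_{B_r(x)}f\le C(\sigma+\eta)^\gamma .
\]
This is at most $\e$ if we take first $\sigma$ and then $\eta$ small.
\end{proof}

\section{The Slicing Theorem and proof of Theorem \ref{thm:codim}}

We may assume $n\ge4$. Indeed, if $n\le3$ and $\mathcal S\ne\emptyset$, the products $M_j\times\R^4$ have a limit whose singular set has dimension at least $4>(n+4)-4$.

Consider a noncollapsed null sequence, normalized by $L_j(p_j)=0$. A \emph{splitting sequence} consists of $L_j$-harmonic maps $u_j:B_{R_j}(p_j)\to\R^k$, with $R_j\to\infty$ and $u_j(p_j)=0$, such that for each fixed $R$ the gradients are uniformly bounded on $B_R(p_j)$ and $\int_{B_R(p_j)}|G_j-I|\to0$. It follows that
\begin{equation}\label{auto}
G_j\le(1+o(1))I\ \text{ on }B_R(p_j),\qquad\int_{B_R(p_j)}|\nabla^2u_j|^2\to0 .
\end{equation}
For the first claim, apply \eqref{MV} to $(G_j(\xi,\xi)-1)_+$ with $|\xi|=1$. For the second, take a cut-off function $\phi$, equal to $1$ on $B_R(p_j)$ and supported in $B_{2R}(p_j)$, with $|\Delta_{L_j}\phi|\le C(n,R)$ \cite[Lemma 1.5]{WZ}. By \eqref{bochner},
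\[
\int\phi|\nabla^2u_j|^2=\frac12\int(\tr G_j-k)\Delta_{L_j}\phi+o(1)\to0.
\]

\begin{theorem}[Slicing Theorem]\label{thm:slice}
Let $u_j$ be a splitting sequence with $k=n-2$. There are $\e_j\to0$ and sets $Z_j\subset\R^k$ with $|Z_j|\to0$ such that the following holds for large $j$. If $x\in\overline B_1(p_j)$, $u_j(x)\notin Z_j$ and $r\le1/25$, then $Au_j$ satisfies \eqref{concl} with $\e=\e_j$ for some $A\in GL(k)$.
\end{theorem}

\begin{proof}
We drop the index $j$ where no confusion arises. Put $w=du^1\wedge\dots\wedge du^k$, so that $J=|w|$. By \eqref{bochner} and the Leibniz rule, $|\Delta_Lw|\le C(|\nabla^2u|^2+|\Ric_L|)$ on $B_4(p)$. Kato's inequality $\Delta_L|w|\ge-|\Delta_Lw|$ shows that
\[
\nu=\Delta_LJ+|\Delta_Lw|\,dV_L
\]
is a nonnegative Radon measure, and clearly $\Delta_LJ\le\nu$. With $\phi$ as above for $R=2$, \eqref{auto} gives
\[
\nu(B_2(p))\le\int(J-1)\Delta_L\phi+\int\phi|\Delta_Lw|\to0 .
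\]
Choose $\eta_j\to0$ so slowly that $\eta_j^{-1}\nu_j(B_2(p_j))\to0$, and that \eqref{setting} and hypothesis (i) of Theorem \ref{thm:transf} hold with $\eta=\eta_j$ at every $x\in\overline B_1(p_j)$. This is possible by \eqref{auto} and the $L^1$ convergence $J\to1$.

Let $Z_j$ be the image under $u_j$ of the set of points of $\overline B_1(p_j)$ where (ii) fails. Each such point is the center of a ball of radius at most $1/5$ that violates (ii). By the Vitali lemma, there are disjoint balls $B_{s_l}(x_l)$ among these such that the balls $B_{5s_l}(x_l)$ cover the set. Hence
\[
|Z_j|\le\sum_l|u(B_{5s_l}(x_l))|\le\eta_j^{-1}\sum_l\nu(B_{s_l}(x_l))\le\eta_j^{-1}\nu(B_2(p))\to0 .
\]
Theorem \ref{thm:transf} applies at all the remaining points.
\end{proof}

We now list the other facts that we take from the theory of lower curvature bounds.

\begin{enumerate}
\item[(F1)] Let $X$ be as in Theorem \ref{thm:codim}, or a null limit. Then $X$ has Hausdorff dimension $n$, and its tangent cones are metric cones. The set $\mathcal S^l$ of points at which no tangent cone splits off $\R^{l+1}$ isometrically has dimension at most $l$.
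\item[(F2)] If a null limit has the form $\R^k\times Z$ and $Z$ contains a line, then $Z$ splits off $\R$ isometrically.
\item[(F3)] A noncollapsed null sequence converging to $\R^k\times Z$ carries a splitting sequence with values in $\R^k$. Conversely, given a splitting sequence, the limit space splits isometrically as $\R^k\times Z$, and a subsequence of the maps converges locally uniformly to the projection onto $\R^k$.
\end{enumerate}

These are due to Cheeger and Colding \cite{ChCo1,ChCo2} when $L$ is constant. For (F1) in the weighted case see \cite[Sections 4 and 5]{WZ} and \cite{ZZ2}. For (F2) see \cite[Theorem 3.1]{WZ} and \cite{Gi}. For (F3) see \cite[Theorem 3.8]{BNS}, in which the required gradient and Hessian bounds are those of \eqref{auto}. The results of \cite{Gi,BNS} apply because the members of a null sequence are $\mathrm{RCD}(-o(1),n+1)$ spaces.

We shall use the following observation twice. Let a splitting sequence $u_j$ converge to the projection $t$, and let $s_j\to0$ in $\R^k$. By Lemma \ref{lem:compact} the convergence is $C^1$ on the regular set, where $t$ is a smooth submersion. So the implicit function theorem gives:
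\begin{equation}\label{IFT}
\text{every regular point of }t^{-1}(0)\text{ is a limit of points of }u_j^{-1}(s_j).
\end{equation}

\begin{proposition}\label{prop:cones}
If a null limit $X$ is a metric cone and splits off $\R^{n-m}$, with $0\le m\le3$, then $X=\R^n$.
\end{proposition}

\begin{proof}
Write $X=\R^k\times C(Y)$ with $k=n-m$, and take the base point $p$ to be $(0,o)$, where $o$ is the vertex. If $m=0$, then $C(Y)$ is a point because $\dim X=n$. We proceed by induction on $m$. By (F2) and the inductive hypothesis, we may assume that $C(Y)$ contains no line, and we must reach a contradiction.

At a point off the axis $\R^k\times\{o\}$, the ray through that point blows up to a line. By (F1), (F2) and the inductive hypothesis, the tangent cones there are $\R^n$. By Theorem \ref{thm:eps}, the complement of the axis is therefore the regular set $U$, which is smooth and Ricci flat. So $C(Y)\setminus\{o\}$ is a Ricci flat manifold of dimension $m\le3$, hence flat. As there is no line, $Y$ is connected and has diameter less than $\pi$. Thus $Y$ is a point if $m=1$, a circle of length less than $2\pi$ if $m=2$, and $\mathbb{RP}^2$ if $m=3$.

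By (F3), there is a splitting sequence $u_j$ converging to a projection $t:X\to\R^k$. Since $C(Y)$ has no line, this is the given projection, up to an orthogonal transformation.

\medskip\noindent\emph{The cases $m=1$ and $m=3$.} Put $b=d(p,\cdot)$, which is smooth on $U$. The set $Y_0=\{t=0,\ b=1\}$ is a compact regular level set of $(t,b)$ in $U$, diffeomorphic to $Y$. Patch $b\circ\Psi_j^{-1}$ near $\Psi_j(Y_0)$ with $d(p_j,\cdot)$ elsewhere. This gives continuous functions $b_j$, converging locally uniformly to $b$, with $b_j\circ\Psi_j=b$ on a fixed neighborhood $N$ of $Y_0$. By Sard's theorem choose regular values $s_j\to0$ of $u_j$, and set
\[
W_j=\{y\in B_2(p_j):\ u_j(y)=s_j,\ b_j(y)\le1\}.
\]
For large $j$ this set is compact, and $W_j\cap\{b_j=1\}$ lies in $\Psi_j(N)$. On $N$ we have $(u_j,b_j)\circ\Psi_j\to(t,b)$ in $C^1$. So $W_j$ is a compact manifold whose boundary is diffeomorphic to $Y$. This is impossible, because a boundary has even Euler characteristic and $\chi(Y)=1$.

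\medskip\noindent\emph{The case $m=2$.} Take $Z_j$ and $\e_j$ from Theorem \ref{thm:slice}, and choose $s_j\to0$ with $s_j\notin Z_j$. Let $\Sigma_j=u_j^{-1}(s_j)\cap\overline B_1(p_j)$. By \eqref{IFT} and a diagonal argument, $\Sigma_j$ contains points converging to the singular point $p$. So the minimum $\lambda_j>0$ of $r_L$ on $\Sigma_j$ tends to $0$. Let it be attained at $x_j$. Then $x_j\to p$, because $p$ is the only singular point of $t^{-1}(0)$.

Choose $R_j\to\infty$ with $R_j\lambda_j\le1/25$ and $R_j^n\e_j\to0$. Let $A_j$ be the matrix that Theorem \ref{thm:slice} provides for $B_{R_j\lambda_j}(x_j)$. The sequence $(M_j,\lambda_j^{-2}g_j,x_j)$ is null and noncollapsed. By \eqref{concl} and the choice of $R_j$, the maps
\[
\tilde u_j=\lambda_j^{-1}A_j(u_j-s_j)
\]
form a splitting sequence on its balls $B_{R_j}(x_j)$. Their zeros lie in $\Sigma_j$. So, in the rescaled metric, $r_L\ge1$ on $\tilde u_j^{-1}(0)$ and $r_L(x_j)=1$. By (F3) we may assume that the sequence converges to $X'=\R^k\times Z$, and that $\tilde u_j$ converges to the projection.

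Consider the continuous function $r_\infty$ on the connected set $\{0\}\times Z$. It equals $1$ at the base point. By \eqref{IFT}, it is at least $1$ wherever it is positive. Hence it is at least $1$ on all of $\{0\}\times Z$. These points are therefore regular, and by translation so is every point of $X'$. Thus the convergence is $C^1$ everywhere, and $Z$ is a complete flat surface. Noncollapsing gives $X'$ Euclidean volume growth, which forces $Z=\R^2$. Now Lemma \ref{lem:flat} contradicts $r_L(x_j)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
If $x\notin\mathcal S^{n-4}$, then some tangent cone at $x$ splits off $\R^{n-3}$. That cone is a null limit and a metric cone, so it is $\R^n$ by Proposition \ref{prop:cones}. By Theorem \ref{thm:eps}, $x\notin\mathcal S$. Hence $\mathcal S\subset\mathcal S^{n-4}$, and $\dim\mathcal S\le n-4$ by (F1).
\end{proof}

\end{document}
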